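\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tm}{t_{\min}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Sharp asymptotics for $2D$ critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of $\Z^2$ i.i.d.\ weights whose distribution function has $F(0)=1/2$. Damron, Lam and Wang found the mean and variance of the passage time $T(0,\partial B(n))$ up to constant factors. We find the passage time itself up to a bounded additive error. It equals the Bernoulli passage time with the increment at scale $r$ multiplied by $F^{-1}(p_r)$, where $p_r$ is the edge of the near-critical window. We also obtain the mean and the variance up to $O(1)$, under the necessary moment conditions. All of this holds on the triangular lattice as well. Together with the convergence of percolation loops to $\mathrm{CLE}_6$ (on $\Z^2$, a recent preprint), it yields
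\[
T(0,\partial B(n))\sim\frac{2}{3\sqrt3\,\pi}\int_{n^{-3/4}}^{1/4}F^{-1}(\tfrac12+u)\,\frac{du}{u}\quad\text{a.s.}
\]
for every $F$ for which the integral diverges. This settles a question of Damron, Hanson and Lam. The main tool is a sharp estimate on the cheapest way to pass between two adjacent critical clusters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Assign i.i.d.\ nonnegative weights $(t_e)$ with distribution function $F$ to the nearest-neighbor edges of $\Z^2$. The passage time $T(\gamma)$ of a path is its total weight, and $T(A,B)$ is the infimum of $T(\gamma)$ over paths from $A$ to $B$. We study $T(0,\partial B(n))$, where $\partial B(n)=\{x:\|x\|_\infty=n\}$, and we always assume the critical condition $F(0)=p_c=1/2$.

We treat at the same time the site model on the triangular lattice $\bT$, drawn as $\Z^2$ with one diagonal added to each face. There the weights sit on the vertices, again $p_c=1/2$, and the weight of the origin is not counted.

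Put $F^{-1}(u)=\inf\{x:F(x)\ge u\}$. Let $\tm$ be the minimum of $\Delta$ independent weights, where $\Delta=4$ on $\Z^2$ and $\Delta=6$ on $\bT$. Damron, Lam and Wang \cite{DLW} proved on $\Z^2$ that
\begin{equation}\label{eq:DLW}
\E T(0,\partial B(2^n))\asymp\sum_{k=2}^nF^{-1}(\tfrac12+2^{-k}),\qquad
\var T(0,\partial B(2^n))\asymp\sum_{k=2}^nF^{-1}(\tfrac12+2^{-k})^2,
\end{equation}
provided $\E\tm^q<\infty$ for some $q>1$, respectively $q>2$. Later Damron, Hanson and Lam \cite{DHL} showed on $\bT$ that $T(0,\partial B(n))/\log n\to I/(2\sqrt3\pi)$ a.s., where $I=\inf\{x:F(x)>1/2\}$. When $I=0$ this does not identify the leading term. For the case in which the mean and variance diverge but are $o(\log n)$, they asked whether
\begin{equation}\label{eq:question}
\lim_{n\to\infty}\frac{T(0,\partial B(n))}{\sum_{k=2}^{\lfloor\log n\rfloor}F^{-1}(\frac12+2^{-k})}
\end{equation}
exists.

Below, $c,C$ are positive constants that may change from line to line and never depend on the scale. In Sections~\ref{sec:setup} and~\ref{sec:main} they do not depend on $F$ either.

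\subsection{Main results}
Let $N(A,B)$ be the passage time for the Bernoulli weights $\ind\{t_e>0\}$. Its law does not involve $F$. For $p>1/2$, the correlation length $L(p)$ is the least $n\ge1$ such that percolation with parameter $p$ crosses $[0,n]^2$ from left to right with probability at least $1-\epsilon_0$. Here $\epsilon_0>0$ is a small fixed number. Put $p_n=\min\{p:L(p)\le n\}$ and
\[
b_k=F^{-1}(p_{2^k}),\qquad T_n=T(0,\partial B(2^n)),\qquad N_n=N(0,\partial B(2^n)),\qquad S_n=\sum_{k=1}^nb_k(N_k-N_{k-1}).
\]
The sequence $(b_k)_{k\ge0}$ is finite and nonincreasing.

\subsubsection{Behavior of the passage time and its mean}

\begin{thm}\label{thm:mean}
On either lattice the following hold.

(i) For every $F$, the sequence $(T_n-S_n)$ is tight. If $q\ge1$ and $\E\tm^q<\infty$, then
\[
\sup_n\E|T_n-S_n|^q<\infty .
\]
In particular, if $\E\tm<\infty$, then $\E T_n=\sum_{k=1}^nb_k(\E N_k-\E N_{k-1})+O(1)$.

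(ii) For every $F$ with $\sum_kb_k=\infty$, one has $T_n/\E S_n\to1$ almost surely.
\end{thm}

\begin{rem}
The moment condition is necessary, because $T_n$ is at least the minimum of the $\Delta$ weights next to the origin. The bounded error cannot be improved to $o(1)$, because increasing the weights that exceed $b_0$ affects $T_n$ near the origin and leaves $S_n$ unchanged.
\end{rem}

For $i=1,2$ define
\[
J_i(n)=\int_{n^{-3/4}}^{1/4}\big[F^{-1}(\tfrac12+u)\big]^i\,\frac{du}{u}.
\]

\begin{thm}\label{thm:explicit}
On either lattice, if $J_1(n)\to\infty$, then
\[
\frac{T(0,\partial B(n))}{J_1(n)}\to\frac{2}{3\sqrt3\,\pi}\quad\text{almost surely}.
\]
If also $\E\tm<\infty$, then $\E T(0,\partial B(n))/J_1(n)$ has the same limit.
\end{thm}

\begin{cor}\label{cor:examples}
(i) The limit \eqref{eq:question} exists if $J_1(e^x)$ diverges and is regularly varying in $x$. It need not exist in general: it fails for some bounded weights for which the mean and variance diverge and are $o(\log n)$.

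(ii) For Zhang's distributions \cite{Zhang}, given near $0$ by $F(x)=\frac12+\exp(-x^{-b})$, almost surely
\[
T(0,\partial B(n))\sim\frac{2}{3\sqrt3\,\pi}\times
\begin{cases}\log\log n,&b=1,\\ \frac{b}{b-1}\big(\frac34\log n\big)^{1-1/b},&b>1.\end{cases}
\]
\end{cor}

\subsubsection{Behavior of the variance and limit theorems}
Put $s_n^2=\sum_{k=1}^nb_k^2(\var N_k-\var N_{k-1})$.

\begin{thm}\label{thm:variance}
On either lattice, assume that $\E\tm^2<\infty$.

(i) $\var T_n=s_n^2+O(1)$.

(ii) If $J_2(n)\to\infty$, then
\[
\frac{\var T(0,\partial B(n))}{J_2(n)}\to\frac{8}{9\sqrt3\,\pi}-\frac{2}{3\pi^2}.
\]
\end{thm}

The central limit theorem of \cite{DLW} now needs no moment assumption.

\begin{cor}\label{cor:clt}
On $\Z^2$, if $\sum_kb_k^2=\infty$, then $(T_n-\E S_n)/s_n$ converges in law to a standard Gaussian.
\end{cor}

\begin{rem}\label{rem:input}
On $\Z^2$, Theorem~\ref{thm:explicit}, Corollary~\ref{cor:examples} and Theorem~\ref{thm:variance}(ii) use the convergence of bond percolation to $\mathrm{CLE}_6$ from the recent preprint \cite{OAI}. We state that input in Section~\ref{sec:constants} and take it as given. Everything else, including all statements on $\bT$, is independent of \cite{OAI}.
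\end{rem}

\begin{rem}
We do not prove that the explicit formula for the mean has error $O(1)$. On $\bT$ this would follow from Theorem~\ref{thm:mean}, the estimate $p_n-\frac12\asymp n^{-3/4}$ of \cite{DGLZ}, and the purely Bernoulli statement $\E N_n=\frac{\log 2}{2\sqrt3\pi}n+O(1)$. As far as we know the last statement is open, even with error $o(\sqrt n)$; see the conjecture in \cite[Section~1.1]{Yao19}.
\end{rem}

\subsection{Relations to previous work}
Chayes, Chayes and Durrett \cite{CCD} found that the Bernoulli passage time grows logarithmically. Kesten and Zhang \cite{KZ} proved a central limit theorem when $I>0$, and we use their decomposition of the passage time along open circuits. Zhang \cite{Zhang} discovered that the passage time may stay bounded when $I=0$. The exact criterion for this was obtained in \cite{DLW} along with \eqref{eq:DLW}. The heuristic that a step at scale $r$ costs about $F^{-1}(p_r)$, and the use of four-arm counts to control such steps, come from \cite{DLW}. The path used there lies in the invasion cluster and is only shown to be optimal up to a constant factor.

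Yao \cite{Yao18} computed the Bernoulli constants on $\bT$. In \cite{Yao19} he showed that the $p$-Bernoulli time to the infinite cluster differs from $N(0,\partial B(L(p)))$ by a quantity with bounded mean. That result is a precursor of the lower bound in Theorem~\ref{thm:mean}.

The closest work is \cite{DHL}, where a Bernoulli geodesic is rerouted through sites of low weight. Using the good circuits of \cite{KSZ}, the authors find $r^c$ candidate sites at scale $r$, for an unspecified $c>0$. This suffices when $I>0$. When $I=0$ the leading constant depends on the true number of candidates, which is of order $(p_r-\frac12)^{-1}$. Our main estimate reaches this order with a polynomial tail. It is related to the study of pivotal sets in \cite{GPS}, but its proof uses a counting argument and no scaling limit, so it applies on both lattices.

\section{Setup for the proof}\label{sec:setup}

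\subsection{Sites and arms}
We call the objects that carry weights \emph{sites}. On $\Z^2$ a site is an edge, located at its midpoint. Two such sites are adjacent if they share an endpoint, and $*$-adjacent if their dual edges do. On $\bT$ a site is a vertex, and both relations are ordinary adjacency. Disjoint paths have no site in common. As a starting set, $0$ means the $\Delta$ sites next to the origin.

Distances are in the sup-norm. Let $\Lambda(x,r)$ be the set of sites within distance $r$ of $x\in\mathbb R^2$, and let $\partial\Lambda(x,r)$ consist of those adjacent to a site outside it. Put $A(x;r,R)=\Lambda(x,R)\setminus\Lambda(x,r)$.

Write $t_v=F^{-1}(\omega_v)$, with i.i.d.\ labels $\omega_v$ uniform on $(0,1)$. A site is \emph{$p$-open} if $\omega_v\le p$ and \emph{$p$-closed} otherwise. For $p=1/2$ we say open and closed. A site is \emph{$p$-cheap} if $1/2<\omega_v\le p$. Closed paths and circuits use $*$-adjacency.

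An annulus \emph{has six arms} if it has six disjoint crossings in the cyclic order OCCOCC or OCOCOC, where O is open and C is closed. A site $u$ \emph{has four $(p,r)$-arms} if $\Lambda(u,r)\setminus\{u\}$ contains four disjoint paths from next to $u$ to $\partial\Lambda(u,r)$ that are alternately $p$-open and closed. We use the following standard facts.

\begin{itemize}
\item[(F1)] (RSW and BK; see \cite{Grimmett}.) In annuli of a fixed aspect ratio, circuits of either color have probability bounded below. The maximal number of disjoint crossings or circuits of either color has a uniformly exponential tail.
\item[(F2)] (Duality.) The Bernoulli time between two nested open circuits is the maximal number of disjoint closed circuits between them. An annulus has six arms if it has two open crossings such that every path in the annulus between them has at least two closed sites. It also has six arms if it is crossed by three distinct open clusters. Finally, let $\alpha,\alpha'$ be $p$-open paths in $\Lambda(u,r)\setminus\{u\}$ from neighbors of $u$ to $\partial\Lambda(u,r)$. If every path between them in this set has a closed site outside $\alpha\cup\alpha'$, then $u$ has four $(p,r)$-arms.
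\item[(F3)] There is $\kappa>0$ such that $\pr(A(x;r,R)\text{ has six arms})\le C(r/R)^{2+\kappa}$ for $1\le r\le R$. This follows from Reimer's inequality and the five-arm exponent $2$; see \cite[Lemma~5]{KSZ} and \cite[Theorem~24 and Section~8.1]{Nolin}.
\end{itemize}

\subsection{Correlation length}
Let $\pi_4(r)$ be the critical alternating four-arm probability. From \cite{Kesten,Nolin} and \cite[(2.10)]{Jarai}, uniformly in $n\geq1$ and $p\in(1/2,1)$,
\begin{gather}
L(p_n)\asymp n,\qquad (p-\tfrac12)L(p)^2\pi_4(L(p))\asymp1,\label{eq:scaling}\\
\pr(A(x;2r,3r)\text{ contains no $p$-open circuit around }x)\le Ce^{-cr/L(p)}.\label{eq:circuit}
\end{gather}
For $r\le L(p)$, the probability of four $(p,r)$-arms is at most $C\pi_4(r)$. This is \cite[Lemma~6.3]{DSV}, whose proof is Kesten's stability argument and applies to both lattices. Quasi-multiplicativity and the a priori four-arm bound give $r^2\pi_4(r)\le C(r/R)^cR^2\pi_4(R)$ for $r\le R$. With \eqref{eq:scaling} we get
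\begin{equation}\label{eq:four}
(p-\tfrac12)\,r^2\,\pr(u\text{ has four $(p,r)$-arms})\le C\,(r/L(p))^c\qquad\text{for }1\le r\le L(p).
\end{equation}

\subsection{Open circuits}
For $k\ge1$ let $\Ann(k)=A(0;2^k,2^{k+1})$. Let $m(k)$ be the least $l\ge k$ such that $\Ann(l)$ contains an open circuit around the origin. Let $\cO_k$ be the first such circuit in $\Ann(m(k))$, in some fixed ordering. With $\cO_0=0$, put
\[
X_k=T(\cO_{k-1},\cO_k),\qquad Y_k=N(\cO_{k-1},\cO_k).
\]
Travel along an open circuit is free, so $T(0,\cO_n)=\sum_{k\le n}X_k$ and $N(0,\cO_n)=\sum_{k\le n}Y_k$. For $k\ge2$, the variables $X_k,Y_k$ are determined by the labels outside $\Lambda(0,2^{k-1})$. For any $k$ and $l$, the variables $X_k\ind\{m(k)<l\}$ and $Y_k\ind\{m(k)<l\}$ are determined by the labels in $\Lambda(0,2^l)$.

\begin{lem}\label{lem:tails}
For all $k,j\geq1$,
\[
\pr(m(k)\ge k+j)\le Ce^{-cj},\qquad \pr(Y_k\ge j)\le Ce^{-cj},\qquad |\cov(Y_j,Y_k)|\le Ce^{-c|j-k|}.
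\]
\end{lem}

\begin{proof}
The first bound follows from (F1). Let $M_i$ be the maximal number of disjoint closed circuits around the origin in $\Ann(i)\cup\Ann(i+1)$, plus the maximal number of disjoint closed crossings of $\Ann(i+1)$. These variables are $1$-dependent with uniformly exponential tails. By (F2), $Y_k\le C+\sum_{i=(k-1)\vee1}^{m(k)}M_i$. Restricting to $m(k)\le k+\epsilon j$ with $\epsilon$ small and applying Chernoff's bound gives the second claim. For $j<k$, the variable $Y_j\ind\{m(j)<k-1\}$ is independent of $Y_k$. The third claim follows from this and H\"older's inequality.
\end{proof}

\subsection{Sketch of proofs}
At scale $r$, a Bernoulli geodesic is a chain of large open clusters, with one closed site between consecutive clusters. We show that two such clusters are very likely to have a $p$-cheap common neighbor once $L(p)\ll r$. When $L(p)\gg r$, cheap sites do not help at all. Hence $X_k$ lies between $b_{k+j}Y_k$ and $b_{k-j}Y_k$ for a random $j$ with exponential tails. Since $(b_k)$ is monotone, these errors are summable in $k$, however irregular $F$ is.

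The difficulty is to connect the two clusters through a \emph{single} cheap site. Supercriticality connects them through a bounded number of cheap sites, and we open all but one of these. The resulting map has bounded cost, because the opened sites have four arms. It can be applied in many places, and the place can be read off from the image. So the original configuration is unlikely.

\section{Weight bounds for annulus times}\label{sec:main}

This section is devoted to the following estimate, which does not involve $F$.

\begin{lem}\label{lem:main}
Let $k\ge2$ and $1\le j\le k$. With probability at least $1-Ce^{-cj}$, both of the following hold.

(i) Every path from $\cO_{k-1}$ to $\cO_k$ has at least $Y_k$ sites that are $p_{2^{k+j}}$-closed.

(ii) Some path from $\cO_{k-1}$ to $\cO_k$ has exactly $Y_k$ closed sites, all of them $p_{2^{k-j}}$-cheap.
\end{lem}

\subsection{Shortcuts}
Fix $\delta\in(0,1)$ with $(2+\kappa)(1-\delta)>2$. For a constant $K\ge100$, put
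\[
A_i(x,s)=A(x;4K^is,4K^{i+1}s).
\]
Call $x$ \emph{$(s,M)$-crowded} if at most $\delta M$ of the annuli $A_0(x,s),\dots,A_{M-1}(x,s)$ fail to have six arms. By (F3) and independence, this has probability at most $2^M(CK^{-2-\kappa})^{(1-\delta)M}$. Fix $K$ so large that this is at most $(2K^2)^{-M}$. Then for $1\le s\le R$,
\begin{equation}\label{eq:crowd}
\pr\big(\text{some $x\in s\Z^2$ within distance $R$ of $y$ is $(s,M)$-crowded}\big)\le C\Big(\frac{R}{K^Ms}\Big)^22^{-M}.
\end{equation}

\begin{lem}\label{lem:shortcut}
Let $\cO,\cO'$ be open connected sets of diameter at least $10K^Ms$. Let $\gamma$ be a path from $\cO$ to $\cO'$ whose closed sites are covered by at most $\delta M/2$ boxes of radius $s$. Let $u$ and $v$ be closed sites of $\gamma$ within distance $s$, with $u$ before $v$. Write $\gamma^-$ for the part of $\gamma$ before $u$ and $\gamma^+$ for the part after $v$.

If the point $x\in s\Z^2$ nearest to $u$ is not $(s,M)$-crowded, then $\cO\cup\gamma^-$ and $\cO'\cup\gamma^+$ are joined by a path with at most one closed site.
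\end{lem}

\begin{proof}
Each covering box meets at most two of the annuli $A_i(x,s)$. So one of these annuli, with $i<M$, has no closed site of $\gamma$ and does not have six arms. The connected sets $\cO\cup\gamma^-$ and $\cO'\cup\gamma^+$ meet $\Lambda(x,4s)$ and leave $\Lambda(x,4K^Ms)$. Thus each contains an open crossing of that annulus, and (F2) gives the path.
\end{proof}

\subsection{Contacts between clusters}
A \emph{pair} in $\Lambda(x,2s)$ consists of two distinct open clusters $\cC,\cC'$ of this box that both meet $\partial\Lambda(x,2s)$. A \emph{contact} of the pair is a site of the box adjacent to both clusters. It is necessarily closed. Suppose that some sites are declared \emph{marked}. For $s\ge10$ let
\[
\cE(x,s)=\{\text{some pair in $\Lambda(x,2s)$ has a contact in $\Lambda(x,s)$ but no marked contact}\}.
\]
Two observations apply to any pair $\cC,\cC'$ in $\Lambda(x,2s)$.
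\begin{itemize}
\item[(O1)] Suppose that the pair has a contact in $\Lambda(y,\sigma)$, where $\sigma\geq10$ and $\Lambda(y,2\sigma+2)\subset\Lambda(x,2s)$. Then either $\cE(y,\sigma)$ occurs or the pair has a marked contact in $\Lambda(y,2\sigma)$. Indeed, the contact has neighbors in $\cC$ and $\cC'$, and their clusters in $\Lambda(y,2\sigma)$ form a pair there.
\item[(O2)] If $\cC$ and $\cC'$ both cross an annulus in $\Lambda(x,2s)$ that contains no contact, then this annulus has six arms. This is (F2).
\end{itemize}

\begin{lem}\label{lem:renorm}
There are absolute constants $\eta,c,C>0$ with the following property. Let $s_0\ge10$, and suppose that whether a site is marked is determined by the labels within distance $s_0$ of it. Put $f(s)=\sup_x\pr(\cE(x,s))$. If $f(s_0)\le\eta$, then $f(s)\le C(s_0/s)^c$ for all $s\ge s_0$.
\end{lem}

\begin{proof}
For $s\ge s_0$, the event $\cE(y,s)$ is determined by the labels in $\Lambda(y,3s)$. Let $Q\ge100$ and suppose that $\cE(x,Qs)$ occurs. Take a pair witnessing this, a contact of it in $\Lambda(x,Qs)$, and the point $y\in s\Z^2$ nearest to that contact. By (O1), $\cE(y,s)$ occurs.

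If $A(y;8s,Qs/4)$ contains a contact, then $\cE(y',s)$ also occurs for some $y'\in s\Z^2$ at distance more than $7s$ from $y$. Otherwise this annulus has six arms, by (O2). In each case the second event is independent of $\cE(y,s)$. A union bound and (F3) give
\[
f(Qs)\le C_1Q^4f(s)^2+C_1Q^{-\kappa}f(s).
\]
Fix $Q$ with $C_1Q^{-\kappa}\le1/4$ and put $\eta=1/(4C_1Q^4)$. By induction $f(Q^is_0)\le2^{-i}\eta$. For the other scales, (O1) gives $f(s)\le C(s/\sigma)^2f(\sigma)$ whenever $10\le\sigma\le s/4$.
\end{proof}

Now fix $p\in(1/2,1)$, put $\theta=p-1/2$, and write cheap for $p$-cheap. Given $\rho,K_1,K_2\ge10$, call $z\in\rho\Z^2$ \emph{good} if
\begin{itemize}
\item[(G1)] $A(z;2\rho,3\rho)$ contains a $p$-open circuit around $z$;
\item[(G2)] at most $K_2/\theta$ sites of $\Lambda(z,3\rho)$ have four $(p,\rho)$-arms, and at most $K_2$ of these are cheap;
\item[(G3)] $A(z;4\rho,K_1\rho)$ does not have six arms.
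\end{itemize}
For a pair in $\Lambda(x,2r)$, let $n(\cC,\cC')$ be the number of good $z$ such that $\Lambda(z,\rho)$ contains a contact and $\Lambda(z,K_1\rho+2)\subset\Lambda(x,2r)$.

\begin{lem}\label{lem:surgery}
There is $C_*=C_*(K_1,K_2)$, independent of $p,\rho,x$ and $r\geq10$, such that
\[
\E\sum n(\cC,\cC')\le C_*.
\]
The sum is over the ordered pairs in $\Lambda(x,2r)$ that have a contact in $\Lambda(x,r)$ and no cheap contact.
\end{lem}

\begin{proof}
We need only the state of each site of $\Lambda(x,2r)$: open, cheap or $p$-closed. These have probabilities $\frac12$, $\theta$ and $\frac12-\theta$. The expectation is the sum of $\pr(\zeta)$ over all $(\zeta,\cC,\cC',z)$, where $\zeta$ is a configuration of states, $(\cC,\cC')$ is a pair as in the statement, and $z$ is counted by $n(\cC,\cC')$. Fix such a quadruple.

Both clusters cross $A(z;2\rho,3\rho)$. By (G1), there is a path in $\Lambda(x,2r)$ from $\cC$ to $\cC'$ whose closed sites are all cheap and lie in $\Lambda(z,3\rho)$. Choose, by a fixed rule, such a path $\gamma$ with the fewest closed sites. Call these sites $u_1,\dots,u_l$, in order. There is no cheap contact, so $l\ge2$. Let $\zeta'$ be obtained from $\zeta$ by opening $U=\{u_1,\dots,u_{l-1}\}$, and let $\tilde\cC$ be the cluster of $\zeta'$ containing $\cC$. We make two claims.

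\emph{Claim 1: each $u_i$ has four $(p,\rho)$-arms in both $\zeta'$ and $\zeta$.} Add to $\cC$ the part of $\gamma$ before $u_i$, and add to $\cC'$ the part after $u_i$. These two $p$-open connected sets contain paths $\alpha,\alpha'$ from neighbors of $u_i$ to $\partial\Lambda(u_i,\rho)$. Suppose that some path in $\Lambda(u_i,\rho)\setminus\{u_i\}$ joins $\alpha$ to $\alpha'$ and is $\zeta'$-open outside $\alpha\cup\alpha'$. Then $\cC$ is joined to $\cC'$ by a path whose $\zeta$-closed sites lie in $\{u_1,\dots,u_l\}\setminus\{u_i\}$. This contradicts minimality, so (F2) gives the claim for $\zeta'$.

The two configurations have the same $p$-open sites, and $\zeta'$ has fewer closed sites. Hence \emph{every} site with four $(p,\rho)$-arms in $\zeta'$ has them in $\zeta$. This proves Claim 1. By (G2) it also shows that $l\le K_2$, and that at most $K_2/\theta$ sites of $\Lambda(z,3\rho)$ have four $(p,\rho)$-arms in $\zeta'$.

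\emph{Claim 2: in $\zeta'$, the pair $(\tilde\cC,\cC')$ has a cheap contact, and all its cheap contacts lie in $\Lambda(z,K_1\rho+1)$.} By minimality no site of $U$ is adjacent to $\cC'$. So $\cC'$ remains a cluster, it differs from $\tilde\cC$, and $u_l$ is a cheap contact. The set $\tilde\cC\setminus\cC$ consists of $U$ and of $\zeta$-clusters adjacent to $U$, other than $\cC$ and $\cC'$. Since $\cC$ and $\cC'$ already cross $A(z;4\rho,K_1\rho)$, (G3) and (F2) show that no other cluster does. Therefore $\tilde\cC\setminus\cC\subset\Lambda(z,K_1\rho)$. A cheap contact of the new pair cannot be adjacent to $\cC$, so it is adjacent to $\tilde\cC\setminus\cC$. This proves Claim 2.

We now count the quadruples that produce a given $(\zeta',\tilde\cC,\cC')$. By Claim 2 there are at most $(2K_1+2)^2$ choices of $z$. Given $z$, Claim 1 leaves at most $(K_2/\theta)^i$ choices of $U$ with $|U|=i$, and $i\le K_2$. The set $U$ determines $\zeta$, and $\pr(\zeta)=(2\theta)^i\pr(\zeta')$. Finally, $\cC$ is the only $\zeta$-cluster inside $\tilde\cC$ that meets $\partial\Lambda(x,2r)$. The total probability of these quadruples is thus at most
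\[
(2K_1+2)^2\sum_{1\le i\le K_2}(2K_2)^i\;\pr(\zeta').
\]
Both $\tilde\cC$ and $\cC'$ cross $A(x;r+1,2r)$. By (F1), the expected number of such ordered pairs of clusters is bounded. Summing over $(\zeta',\tilde\cC,\cC')$ finishes the proof.
\end{proof}

Write $\cE_p(x,s)$ for the event $\cE(x,s)$ when the marked sites are the $p$-cheap ones.

\begin{lem}\label{lem:contact}
For all $p\in(1/2,1)$, $x$ and $s\ge10$, one has $\pr(\cE_p(x,s))\le C(L(p)/s)^c$.
\end{lem}

\begin{proof}
Put $\rho=K_0L(p)$ and $s_0=(K_1+1)\rho$. First mark a site if the point of $\rho\Z^2$ nearest to it is good, and write $\cE_{\rm g}$ for the corresponding event. By \eqref{eq:circuit}, \eqref{eq:four} with $r=L(p)$, Markov's inequality and (F3),
\[
\pr(z\text{ is not good})\le C\big(e^{-cK_0}+K_0^2/K_2+K_1^{-2-\kappa}\big).
\]
The event $\cE_{\rm g}(x,s_0)$ requires an unmarked site in $\Lambda(x,s_0)$, so its probability is at most $CK_1^2$ times this bound. Choose $K_1$, then $K_0$, then $K_2$ so large that the result is at most $\eta$. These choices do not depend on $p$. Lemma~\ref{lem:renorm} gives $\pr(\cE_{\rm g}(y,\sigma))\le C(s_0/\sigma)^c$ for $\sigma\ge s_0$.

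Let $\sigma\ge s_0$ and $r=20K^M\sigma$. By \eqref{eq:crowd}, outside an event of probability $C2^{-M}+CK^{2M}(s_0/\sigma)^c$, no $y\in\sigma\Z^2$ within distance $2r$ of $x$ is $(\sigma,M)$-crowded or satisfies $\cE_{\rm g}(y,\sigma)$. Suppose that this is the case and that a pair $\cC,\cC'$ witnesses $\cE_p(x,r)$. Let $y\in\sigma\Z^2$ be nearest to one of its contacts in $\Lambda(x,r)$.

By (O2), more than $\delta M$ of the annuli $A_i(y,\sigma)$ with $i<M$ contain a contact. By (O1), each such contact is within distance $3\sigma$ of a marked contact. At least half of these annuli have indices of the same parity, and the corresponding marked contacts are more than $\sigma$ apart. So they belong to distinct good points, and $n(\cC,\cC')\ge\delta M/2$. Lemma~\ref{lem:surgery} yields
\[
\pr(\cE_p(x,r))\le C2^{-M}+CK^{2M}(s_0/\sigma)^c+\frac{2C_*}{\delta M}.
\]
Choose $M$, and then $\sigma/s_0$, so large that this is at most $\eta$. Then $r$ is a constant multiple of $L(p)$. A second application of Lemma~\ref{lem:renorm}, now with the cheap sites marked, proves the lemma.
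\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
We may assume that $j$ is large. Write $\cO=\cO_{k-1}$ and $\cO'=\cO_k$; both have diameter at least $2^k$. For a small $\epsilon>0$ put
\[
p^\pm=p_{2^{k\pm j}},\qquad M=\lfloor\epsilon j\rfloor,\qquad h=\lfloor M/4\rfloor,\qquad s=\frac{2^k}{10K^M},\qquad R=2^{k+h+1}.
\]
Since $k\ge j$, we have $100\le s\le L(p^+)$. We discard the following events.
\begin{itemize}
\item[(a)] $m(k)>k+h$ or $Y_k>\delta M/2$.
\item[(b)] Some point of $s\Z^2$ within distance $2R$ of the origin is $(s,M)$-crowded.
\item[(c)] $\cE_{p^-}(y,s/4)$ occurs for some $y\in\frac s4\Z^2$ within distance $2R$ of the origin.
\item[(d)] Some $p^+$-cheap site of $\Lambda(0,R)$ has four $(p^+,s)$-arms.
\end{itemize}
Event (a) has probability at most $Ce^{-cM}$ by Lemma~\ref{lem:tails}. Event (b) has probability at most $C4^h2^{-M}$ by \eqref{eq:crowd}. By Lemma~\ref{lem:contact}, \eqref{eq:scaling} and \eqref{eq:four}, events (c) and (d) have probability at most $C(R/s)^2(K^M2^{-j})^c$, and $R/s\le C(2K)^M$. For small $\epsilon$ the total is at most $Ce^{-cj}$. Suppose that none of (a)--(d) occurs. The optimal paths below can be taken inside $\cO'$, hence in $\Lambda(0,R)$.

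\emph{Proof of (ii).} Let $\gamma$ be a path from $\cO$ to $\cO'$ with $Y_k$ closed sites. These sites are more than $s$ apart, since otherwise Lemma~\ref{lem:shortcut} would give a path with fewer closed sites. Let $v$ be one of them and let $y\in\frac s4\Z^2$ be nearest to $v$.

The parts of $\gamma$ before and after $v$, together with $\cO$ and $\cO'$ respectively, leave $\Lambda(v,s)$ and are open inside it. So the clusters in $\Lambda(y,s/2)$ of the two neighbors of $v$ on $\gamma$ meet $\partial\Lambda(y,s/2)$. They are distinct because $\gamma$ is optimal. Thus they form a pair with contact $v$. As (c) fails, this pair has a $p^-$-cheap contact, and we reroute $\gamma$ through it within the two clusters. Doing this for each $v$ and erasing loops gives a path with at most $Y_k$ closed sites, all $p^-$-cheap. By the definition of $Y_k$ it has exactly $Y_k$.

\emph{Proof of (i).} Here cheap means $p^+$-cheap. Choose a path $\gamma$ from $\cO$ to $\cO'$ with the fewest $p^+$-closed sites and, subject to this, the fewest cheap sites. It has at most $Y_k$ sites that are $p^+$-closed. If it has no cheap site, then it has exactly $Y_k$ of them, and (i) follows. So suppose that it has a cheap site.

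Every cheap site $u$ of $\gamma$ is within distance $s$ of a $p^+$-closed site of $\gamma$. If not, the parts of $\gamma$ before and after $u$, together with $\cO$ and $\cO'$, would contain $p^+$-open paths $\alpha,\alpha'$ from neighbors of $u$ to $\partial\Lambda(u,s)$. By optimality, any path from $\alpha$ to $\alpha'$ avoiding $u$ has a closed site outside $\alpha\cup\alpha'$. Then $u$ has four $(p^+,s)$-arms by (F2), contrary to the failure of (d).

Hence the closed sites of $\gamma$ are covered by $Y_k\le\delta M/2$ boxes of radius $s$. Apply Lemma~\ref{lem:shortcut} to a cheap site and a $p^+$-closed site of $\gamma$ within distance $s$. We obtain a path from $\cO$ to $\cO'$ in which these two sites are replaced by at most one closed site. If the new site is $p^+$-closed, then the number of $p^+$-closed sites has not increased and the number of cheap sites has decreased. Otherwise the number of $p^+$-closed sites has decreased. Either case contradicts the choice of $\gamma$. \qed

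\section{Study of the mean}\label{sec:mean}

\subsection{Moment and error bounds}
The first lemma adapts the local detours of Cox and Durrett \cite{CD}.

\begin{lem}\label{lem:moments}
Let $q\ge1$ and $\E\tm^q<\infty$. There is $k_0$ such that $\sup_{k>k_0}\|X_k\|_{8q}<\infty$. Moreover $T(0,\cO_{k_0})\le\xi+\xi'$, where $\xi'\in L^{8q}$, and $\xi\in L^q$ is determined by the labels in $\Lambda(0,2^{k_0})$.
\end{lem}

\begin{proof}
We have $\pr(t_v>x)\le Cx^{-q/\Delta}$. Put $t_v^+=t_v$ at closed sites. At open sites let $t_v^+$ be an independent sample of the law of $t_v$ given $t_v>0$. Then $t_v\le t_v^+$, and $(t_v^+)$ is i.i.d.\ and independent of the set of open sites.

For each site $v$, take $9\Delta$ disjoint concentric square circuits of bounded size that enclose $v$. Let $\tau_v$ be the least $t^+$-weight of one of them. Then $\pr(\tau_v>x)\le Cx^{-9q}$, so $\|\tau_v\|_{8q}\le C$.

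Let $\gamma$ be a Bernoulli geodesic from $\cO_{k-1}$ to $\cO_k$, chosen as a function of the set of open sites. Around each closed site of $\gamma$ draw its cheapest square, and keep the squares that are maximal under inclusion. Two maximal squares whose filled regions meet or are adjacent have boundaries that meet or are adjacent. If $k_0$ is large and $k>k_0$, neither $\cO_{k-1}$ nor $\cO_k$ fits inside a square. So the two circuits are connected by the squares and the open sites of $\gamma$. Thus $X_k$ is at most the sum of $\tau_v$ over the closed sites of $\gamma$. Conditioning on the set of open sites and using Minkowski's inequality, we get $\|X_k\|_{8q}\le C\|Y_k\|_{8q}\le C$.

For $T(0,\cO_{k_0})$ argue in the same way, adding a square around the origin. The role of the inner circuit is played by a geodesic from $0$ to $\partial B(n_0)$, where $n_0$ exceeds twice the diameter of every square and $2^{k_0}\ge n_0$. Its weight $\xi$ is in $L^q$, because $\Delta$ disjoint paths of bounded length join $0$ to $\partial B(n_0)$.
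\end{proof}

Put $Z_k=X_k-b_kY_k$.

\begin{lem}\label{lem:Z}
For every $F$, one has $\sum_k|Z_k|<\infty$ almost surely. Under the assumption of Lemma~\ref{lem:moments}, $\sum_{k>k_0}\|Z_k\|_{4q}<\infty$.
\end{lem}

\begin{proof}
For $k\geq2$, let $D_k$ be the least $j\le k$ for which both conclusions of Lemma~\ref{lem:main} hold, with $D_k=\infty$ if there is none. On $\{D_k=j\}$ we have $b_{k+j}Y_k\le X_k\le b_{k-j}Y_k$, so $|Z_k|\le(b_{k-j}-b_{k+j})Y_k$. By Lemmas~\ref{lem:tails} and~\ref{lem:main} and Cauchy--Schwarz, for each $r\ge1$,
\[
\sum_{k\geq2}\big\|Z_k\ind\{D_k<\infty\}\big\|_r\le C\sum_{j\ge1}e^{-cj}\sum_{k\ge j}(b_{k-j}-b_{k+j})\le C\sum_{j\ge1}2jb_0e^{-cj}<\infty.
\]
Also $\pr(D_k=\infty)\le Ce^{-ck}$. The first claim now follows from Borel--Cantelli. The second follows from Cauchy--Schwarz and Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}
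We will use summation by parts. For a nonincreasing sequence $\beta_k\ge0$,
\begin{equation}\label{eq:abel}
\sum_{k=1}^n\beta_k(w_k-w_{k-1})=\beta_nw_n-\beta_1w_0+\sum_{k=1}^{n-1}(\beta_k-\beta_{k+1})w_k.
\end{equation}
This is bounded, in any given norm, if $(w_k)$ is. If $w_k/k\to\lambda$ and $\sum\beta_k=\infty$, it equals $(\lambda+o(1))\sum_{k\le n}\beta_k$.

Put $V_n=T(0,\cO_n)-T_n$ and $U_n=N(0,\cO_n)-N_n$ for $n\geq1$, and $U_0=-N_0$. If $m(k)<n$, then $T_n\ge T(0,\cO_k)$, and likewise for $N$. Hence for $n\ge1$,
\begin{equation}\label{eq:UV}
0\le V_n\le\sum_{k\le n}X_k\ind\{m(k)\ge n\},\qquad0\le U_n\le\sum_{k\le n}Y_k\ind\{m(k)\ge n\}.
\end{equation}
By Lemma~\ref{lem:tails}, the last sum is bounded in every $L^r$. Let $W_n=\sum_{k\le n}b_kY_k$. Then
\begin{equation}\label{eq:decomp}
T_n-W_n=\sum_{k\le n}Z_k-V_n,\qquad W_n-S_n=\sum_{k=1}^nb_k(U_k-U_{k-1}).
\end{equation}
By \eqref{eq:abel}, $W_n-S_n$ is bounded in every $L^r$. Since $X_k\le|Z_k|+b_1Y_k$, Lemma~\ref{lem:Z} and \eqref{eq:UV} show that $T_n-W_n$ is tight.

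Now assume $\E\tm^q<\infty$. The variable $\xi$ is independent of $m(k_0)$, so
\begin{equation}\label{eq:start}
\big\|T(0,\cO_{k_0})\ind\{m(k_0)\ge l\}\big\|_q\le Ce^{-cl}\qquad\text{for all }l\ge0.
\end{equation}
Split the first sum in \eqref{eq:UV} at $k_0$ and use Lemma~\ref{lem:moments} and Cauchy--Schwarz. This gives
\begin{equation}\label{eq:V}
V_n\le V_n'+V_n'',\qquad\|V_n'\|_q\le Ce^{-cn},\qquad\|V_n''\|_{4q}\le C.
\end{equation}
The finitely many $Z_k$ with $k\le k_0$ are in $L^q$. So $T_n-W_n$ is bounded in $L^q$ by Lemma~\ref{lem:Z}, and (i) is proved.

For (ii), (F1) gives $\E N_k\ge ck-C$. By \eqref{eq:abel} and Lemma~\ref{lem:tails}, $\E S_n\asymp\sum_{k\le n}b_k$ for large $n$. The covariance bound of Lemma~\ref{lem:tails} gives $\sum_{k\le n}(Y_k-\E Y_k)=o(n)$ a.s., by Chebyshev's inequality along squares and monotonicity. Then \eqref{eq:abel} shows that $W_n/\E S_n\to1$ a.s. By Lemma~\ref{lem:Z}, also $T(0,\cO_n)/\E S_n\to1$ a.s.

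Let $n'=n-\lfloor\sqrt n\rfloor$. Almost surely $m(n')<n$ for all large $n$, and then $T(0,\cO_{n'})\le T_n\le T(0,\cO_n)$. Since $(b_k)$ is nonincreasing, $\E S_n-\E S_{n'}\le Cn^{-1/2}\sum_{k\le n}b_k$. This proves (ii). \qed

\section{Study of the variance}\label{sec:variance}

\subsection{Proof of Theorem~\ref{thm:variance}(i)}
Take $q=2$ in Section~\ref{sec:mean}. We first show that
\begin{equation}\label{eq:varW}
\var T_n=\var W_n+O(1).
\end{equation}
Since $T_n-W_n$ is bounded in $L^2$, by \eqref{eq:decomp} it suffices to bound $\sum_{j,k}|\cov(Y_j,Z_k)|$ and $\sum_{j\le n}|\cov(Y_j,V_n)|$.

Put $z_k=\|Z_k\|_4$ for $k>k_0$ and $z_k=1$ otherwise. By Lemma~\ref{lem:Z}, $\sum z_k<\infty$. By Cauchy--Schwarz, or by \eqref{eq:start} when $k\le k_0$,
\[
\|Z_k\ind\{m(k)\ge k+l\}\|_2\le Cz_ke^{-cl}\qquad\text{for }l\geq0.
\]
For $j>k$, the variable $Z_k\ind\{m(k)<j-1\}$ is independent of $Y_j$. For $j<k$, the variable $Y_j\ind\{m(j)<k-1\}$ is independent of $Z_k$. Hence $|\cov(Y_j,Z_k)|\le Cz_ke^{-c|j-k|}$, which is summable.

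For $j\le n$ let $l=\lceil(j+n)/2\rceil$. On $\{m(l)<n\}$ we have $V_n=T(\cO_l,\cO_n)-T(\cO_l,\partial B(2^n))$. So $V_n\ind\{m(l)<n\}$ is determined by the labels outside $\Lambda(0,2^l)$, and it is independent of $Y_j\ind\{m(j)<l\}$. With \eqref{eq:V} we get
\[
|\cov(Y_j,V_n)|\le C\|V_n\ind\{m(l)\ge n\}\|_2+C\|Y_j\ind\{m(j)\ge l\}\|_2\le Ce^{-c(n-j)}.
\]
This proves \eqref{eq:varW}.

Let $v_n=\var(Y_1+\dots+Y_n)$. For Bernoulli weights $b_k=1$, so \eqref{eq:varW} gives $\var N_n=v_n+O(1)$. For general $F$, write $\var W_n=\sum_{j,k\le n}b_jb_k\cov(Y_j,Y_k)$ and replace $b_jb_k$ by $b_{j\vee k}^2$. The error is at most
\[
Cb_1\sum_{l\ge1}e^{-cl}\sum_{j\ge1}(b_j-b_{j+l})\le Cb_1^2\sum_{l\geq1}le^{-cl}<\infty.
\]
The new sum is $\sum_{k\le n}b_k^2(v_k-v_{k-1})$, which equals $s_n^2+O(1)$ by \eqref{eq:abel}. \qed

\subsection{Proof of Corollary~\ref{cor:clt}}
Let $\tilde T_n$ be the passage time for the bounded weights $t_e\wedge b_0$. These weights have the same $S_n$ and $s_n$. By Theorems~\ref{thm:mean} and~\ref{thm:variance}(i), $T_n-\tilde T_n$ is tight, $\E\tilde T_n=\E S_n+O(1)$ and $\var\tilde T_n=s_n^2+O(1)$. The condition $\sum b_k^2=\infty$ is equivalent to $\sum F^{-1}(\frac12+2^{-k})^2=\infty$, since $p_n-\frac12$ lies between two negative powers of $n$. Under this condition, \cite[Theorems~1.5 and~1.6]{DLW} state that $\var\tilde T_n\to\infty$ and that $\tilde T_n$, standardized by its mean and variance, converges in law to a standard Gaussian. \qed

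\section{Study of the constants}\label{sec:constants}

On $\bT$, Yao \cite{Yao18} proved that
\begin{equation}\label{eq:yao}
\frac{\E N_n}{n\log2}\to\frac1{2\sqrt3\,\pi},\qquad\frac{\var N_n}{n\log2}\to\frac2{3\sqrt3\,\pi}-\frac1{2\pi^2}.
\end{equation}
He uses discs, but passing to boxes changes $N$ by an amount bounded in $L^2$, by Lemma~\ref{lem:tails}.

Let $\Gamma$ be the collection of unoriented loops that separate open from closed clusters. In this section $\bT$ has its equilateral embedding, which distorts distances by a bounded factor. We use two further inputs.
\begin{itemize}
\item[(I1)] As $k\to\infty$, $2^{-k}\Gamma$ converges in law to the nested whole-plane $\mathrm{CLE}_6$. Two collections are $\epsilon$-close here if there is a partial bijection between them that covers all loops of spherical diameter greater than $\epsilon$ and matches loops at uniform distance at most $\epsilon$, up to reparametrization.
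\item[(I2)] $\pi_4(r)=r^{-5/4+o(1)}$.
\end{itemize}
On $\Z^2$ these are the main theorem (for $q=1$) and the corollary in Section~1.4 of \cite{OAI}. On $\bT$ they are due to Camia and Newman \cite{CN} and to Smirnov and Werner \cite{SW}.

The topology in \cite{CN} ignores multiplicities, but this makes no difference. Two distinct macroscopic loops within distance $\epsilon$ of each other would give at least $c\epsilon^{-1}$ boxes of side $\epsilon$ with four macroscopic arms. The expected number of such boxes in a bounded window is only $\epsilon^{-3/4+o(1)}$.

\subsection{The Bernoulli constants on the square lattice}
The proof of \eqref{eq:yao} uses color switching, which is special to $\bT$. We transfer the result through the scaling limit.

\begin{lem}\label{lem:transfer}
Given (I1), the limits \eqref{eq:yao} also hold on $\Z^2$.
\end{lem}

\begin{proof}
For a loop $\ell$, let $\cC(\ell)$ be the open cluster along it. Let $\ell_k$ be the innermost loop around the origin with diameter greater than $2^k$. Put $H_{k,h}=N(\cC(\ell_k),\cC(\ell_{k+h}))$.

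\emph{Step 1: comparison with the $Y_j$.} Every path from the origin to $\cC(\ell_{k+h})$ touches $\cC(\ell_k)$. So $H_{k,h}=N(0,\cC(\ell_{k+h}))-N(0,\cC(\ell_k))$. There is a loop around the origin between any open and any closed circuit around it. Hence, by (F1), $\ell_k$ lies between $\cO_{(k-t)\vee0}$ and $\cO_{k+t}$ with probability at least $1-Ce^{-ct}$. On this event $|N(0,\cC(\ell_k))-N(0,\cO_k)|\le\sum_{|j-k|\le t}Y_j$. Lemma~\ref{lem:tails} gives, uniformly in $k$ and $h$,
\begin{equation}\label{eq:H}
\big\|H_{k,h}-(Y_{k+1}+\dots+Y_{k+h})\big\|_4\le C.
\end{equation}

\emph{Step 2: matching the clusters.} Fix $h$. Couple the two lattices so that both sequences $2^{-k}\Gamma$ converge a.s.\ to the same $\mathrm{CLE}_6$. We use the following standard almost sure properties of the limit. It is locally finite. Its loops have zero area and avoid the origin. No loop around the origin has diameter exactly $1$ or $2^h$. The regions enclosed by the loops (the points of odd winding number) have positive area, and any two of them differ by a set of positive area.

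The indicators of the discrete enclosed regions therefore converge in $L^1$. Discrete regions are either nested or disjoint, so for large $k$ their nesting is that of the limit. Fix a limit loop surrounding the limit of $2^{-k}\ell_{k+h}$, and consider it together with the finitely many loops inside it whose diameter exceeds a small number $\eta'$. For large $k$, the resulting bijection between loops of the two lattices preserves nesting and sends $\ell_k,\ell_{k+h}$ to their counterparts.

A loop that separates two loops of this family surrounds one of them, so it belongs to the family. Two loops bound a common cluster exactly when no loop separates them, and colors alternate along the nesting. Thus, after possibly exchanging the two colors on $\bT$, the bijection preserves the relation $\cC(\ell)=\cC(\ell')$.

\emph{Step 3: matching the passage times.} Take a Bernoulli geodesic for $H_{k,h}$ on one lattice. By \eqref{eq:crowd} and Lemma~\ref{lem:shortcut}, its closed sites are more than $3\eta'2^k$ apart with probability tending to $1$ as $\eta'\to0$, uniformly in large $k$. It then runs through a chain of $H_{k,h}+1$ open clusters of diameter greater than $2\eta'2^k$.

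Two consecutive clusters have boundary loops that face each other and pass within $O(1)$ of the closed site between them. Each of these loops surrounds one of the two clusters, so it belongs to our family. By Step 2 we obtain a chain of the same length on the other lattice, from $\cC(\ell_k)$ to $\cC(\ell_{k+h})$, in which consecutive clusters come within distance $o(2^k)$. By (F2), (F3) and a union bound, with probability tending to $1$ any two such macroscopic clusters are joined by a path with at most one closed site. Exchanging the roles of the lattices shows that the two passage times agree with probability tending to $1$.

Let $H^*_{k,h}$ be defined with the colors reversed. The same argument applies to it, so the unordered pairs $\{H_{k,h},H^*_{k,h}\}$ on the two lattices agree with probability tending to $1$. On $\bT$ the two entries have the same law. On $\Z^2$ self-duality gives the same up to a shift of the origin by $(\frac12,\frac12)$, which affects $\ell_k$ and $\ell_{k+h}$ with probability $o(1)$. So the total variation distance between the laws of $H_{k,h}$ on the two lattices tends to $0$. By \eqref{eq:H}, the differences of the means and of the variances also tend to $0$.

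\emph{Step 4: summing.} By \eqref{eq:H} and Lemma~\ref{lem:tails}, for large $k$ the means of $Y_{k+1}+\dots+Y_{k+h}$ on the two lattices differ by at most $C$, and the variances differ by at most $C\sqrt h$. Cut $\{1,\dots,n\}$ into blocks of length $h$. The covariances between different blocks total $O(n/h)$. Recall that $\E N_n=\sum_{k\le n}\E Y_k+O(1)$ and $\var N_n=v_n+O(1)$. Thus the values of $\E N_n/n$, and those of $\var N_n/n$, on the two lattices differ by at most $C/\sqrt h+o(1)$. Let $h\to\infty$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:explicit} and~\ref{thm:variance}(ii)}
Put $a(s)=F^{-1}(\frac12+e^{-s})$ and $G_i(x)=\int_{\log4}^xa(s)^i\,ds$, so that $J_i(n)=G_i(\frac34\log n)$. By (I2) and \eqref{eq:scaling}, $p_n-\frac12=n^{-3/4+o(1)}$. Since $a$ is nonincreasing, for $0<\lambda_1<\frac34<\lambda_2$ we have
\[
\frac{G_i(\lambda_2n\log2)}{\lambda_2\log2}-C\le\sum_{k\le n}b_k^i\le\frac{G_i(\lambda_1n\log2)}{\lambda_1\log2}+C.
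\]
The function $G_i$ is increasing and concave, so $1\le G_i(\lambda x)/G_i(x)\le\lambda+o(1)$ for $\lambda\ge1$. Let $\lambda_1,\lambda_2\to\frac34$. If $J_i$ diverges, we obtain
\[
\sum_{k\le n}b_k^i\sim\frac{4}{3\log2}\,J_i(2^n).
\]
By \eqref{eq:abel} and \eqref{eq:yao}, using Lemma~\ref{lem:transfer} on $\Z^2$,
\[
\E S_n\sim\frac43\cdot\frac{1}{2\sqrt3\,\pi}\,J_1(2^n),\qquad s_n^2\sim\frac43\Big(\frac2{3\sqrt3\,\pi}-\frac1{2\pi^2}\Big)J_2(2^n),
\]
whenever the respective integral diverges. Theorems~\ref{thm:mean} and~\ref{thm:variance}(i) now give the results for dyadic radii.

The other radii follow from monotonicity of $T(0,\partial B(\cdot))$ and the bound $J_i(2^{n+1})-J_i(2^n)=O(1)$. For the variance we also use $\|T_{n+1}-T_n\|_2\le C$, which follows from Theorem~\ref{thm:mean}(i). \qed

\subsection{Proof of Corollary~\ref{cor:examples}}
For (ii), $a(s)=s^{-1/b}$ for large $s$, and we integrate.

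For (i), the denominator in \eqref{eq:question} is $G_1(\beta\log n)/\log2+O(1)$. Here $\beta=\log2$ or $\beta=1$, according as the logarithm in \eqref{eq:question} is natural or to base $2$. By Theorem~\ref{thm:explicit}, when $G_1$ diverges the limit exists if and only if $G_1(3x/4)/G_1(\beta x)$ converges. This holds if $G_1$ is regularly varying.

For a counterexample let $x_i=(i!)^2$, and put $a(s)=1/i!$ on $[x_i,x_{i+1})$ for $i\ge1$ and $a(s)=1$ for $s<1$. This defines a bounded weight distribution. Since $a(s)\to0$ and $\int a^2=\infty$, the mean and variance diverge and are $o(\log n)$. For fixed $\lambda>0$,
\[
G_1(\lambda x_{i+1})\sim\min(\lambda,1)\,x_{i+1}/i!\qquad\text{as }i\to\infty.
\]
So $G_1(3x/4)/G_1(\beta x)$ tends to $3/(4\beta)\neq1$ along $x=x_{i+1}$, and to $1$ along $x=2x_{i+1}$. \qed

\end{document}
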